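\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{sublemma}[lemma]{Sublemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\DeclareMathOperator{\diam}{diam}

\title{On the finite-size correction for minimum spanning trees in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_n$ be the weight of a minimum spanning tree of the randomly weighted $n\times n$ torus. Read predicted in 2005 that, after a volume term and a constant, $\E(L_n)$ has a correction of order $n^{-1/\nu}$, where $\nu$ is the correlation length exponent of percolation. For independent uniform edge weights on the square lattice we prove that $\E(L_n)=\beta n^2-\frac12+\Theta(w(n))$, where $w(n)$ is the width of the critical window. For the Garban--Pete--Schramm model on the triangular lattice we prove that $\E(L_n)=\beta n^2-\frac12+(c_*+o(1))w(n)$ with $c_*>0$. In that model the correction therefore has the predicted order $n^{-3/4}$.
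\end{abstract}

\section{Introduction}

Give the edges of the $n\times n$ torus random weights in $[0,1]$, and let $L_n$ be the least weight of a spanning tree. We consider two models.
\begin{itemize}
\item In the \emph{square model} the graph is the square lattice $\Z^2$ modulo $n\Z^2$. The edge weights are independent and uniform.
\item In the \emph{triangular model} of Garban, Pete and Schramm \cite{GPSmst} the graph is the triangular lattice, written as $\Z^2$ with extra edges parallel to $(1,-1)$, modulo $n\Z^2$. The vertices have independent uniform labels, and the weight of an edge is the larger of the labels at its ends.
\end{itemize}
The edges of weight at most $p$ form bond percolation in the first model and site percolation in the second. Both have critical probability $1/2$. Let $\cC_p$ be the component of the origin in the corresponding spanning subgraph of the infinite lattice, and put
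\[
\rho(p)=\E\frac1{|\cC_p|},\qquad \beta=\int_0^1\rho(p)\,dp .
\]
Standard arguments give $\E(L_n)\sim\beta n^2$. The leading constant for Euclidean points was identified by Avram and Bertsimas \cite{AB} and by Aldous and Steele \cite{AS}. Alexander \cite{Al} and Kesten and Lee \cite{KL} proved central limit theorems, and Chatterjee and Sen \cite{CS} gave rates of normal approximation, on lattices as well. The scaling limit of the tree in the triangular model was constructed in \cite{GPSmst}.

These results do not describe the lower order terms of the mean. Read \cite{Read} argued, non-rigorously, that on a $d$-dimensional torus of side $n$ the volume term is followed by a constant and then by a correction of order
\begin{equation}\label{read}
n^{\theta},\qquad \theta=-1/\nu ,
\end{equation}
where $\nu$ is the correlation length exponent of percolation. For $d=2$ he predicted $\theta=-3/4$. The analogue for the complete graph was proved by Cooper, Frieze, Ince, Janson and Spencer \cite{CFIJS}, who refined Frieze's limit $\zeta(3)$ \cite{Fr} as far as a term of order $n^{-4/3}$, the width of the critical window of the random graph. We know of no earlier proof of \eqref{read} in any dimension $d\ge2$. Here we prove it for the two planar models.

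\begin{theorem}\label{th1}
Write
\[
\E(L_n)=\beta n^2-\frac12+\Delta_n ,
\]
and let $w(n)$ be the width of the critical window, defined in \eqref{w}.
\begin{enumerate}[(i)]
\item In both models there are constants $c_1,c_2>0$ such that, for all large $n$,
\[
c_1w(n)\le\Delta_n\le c_2w(n).
\]
\item In the triangular model $\Delta_n=(c_*+o(1))w(n)$, where
\[
c_*=\int_{-\infty}^{\infty}\bigl(b(\lambda)-\ind{\lambda>0}\bigr)\,d\lambda\in(0,\infty)
\]
and $b$ is given by Lemma \ref{main}(c). In particular $\Delta_n\asymp n^{-3/4}$.
\end{enumerate}
\end{theorem}

We now define $w$ and state the percolation estimates that we need; see \cite{Gr} for background. An edge (square model) or a site (triangular model) is \emph{open} if its weight or label is at most $p$, and \emph{closed} otherwise. In the square model closed paths are taken in the dual lattice. A \emph{minority} path is an open path if $p\le1/2$ and a closed path if $p>1/2$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such constants.

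Let $\pi_4(n)$ be the probability, at $p=1/2$, that four paths, alternately open and closed, run from a given edge or site to distance $n$. In the triangular model we normalise this as in \cite{GPSnc}. Put
\begin{equation}\label{w}
w(n)=\frac1{n^2\pi_4(n)} .
\end{equation}
In the triangular model $w(n)=n^{-3/4+o(1)}$ by Smirnov and Werner \cite{SW}, and $w(n)\asymp n^{-3/4}$ by Du, Gao, Li and Zhuang \cite{DGLZ}.

For $p<1/2$ the correlation length $\xi(p)$ is the least $m\ge1$ for which $[0,m]^2$ has an open horizontal crossing with probability at most $\varepsilon_0$, a small fixed constant. Set $\xi(1-p)=\xi(p)$ and $\xi(1/2)=\infty$. From now on distances are in the supremum norm, and $B(z,m)$ is the box of radius $m$ about $z$. The following facts hold in both models. They come from the Russo--Seymour--Welsh theory and Kesten's work \cite{Ke}; see also \cite{No,DMT}.
\begin{enumerate}[(P1)]
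\item For each $A\ge1$ there is $c>0$ with the following property. If $p\in[\frac14,\frac34]$ and $1\le m\le A\xi(p)$, then an $Am\times m$ rectangle has an open crossing in the long direction with probability at least $c$. The same holds for closed crossings.
\item For $m\ge10$ and all $p$, the probability $q(m,p)$ that a minority path joins $B(0,m+1)$ to the outside of $B(0,2m-1)$ satisfies
\[
q(m,p)\le\min\bigl\{1-c,\ Ce^{-cm/\xi(p)}\bigr\}.
\]
\item We have $|p-\frac12|\asymp w(\xi(p))$ for $p\ne\frac12$. For some $\gamma>0$,
\[
c(M/m)^\gamma\le w(m)/w(M)\le C(M/m)^2,\qquad 1\le m\le M.
\]
\end{enumerate}
Let $p=\frac12+\lambda w(n)$. By (P3), $c(n/\xi(p))^\gamma\le|\lambda|\le C(n/\xi(p))^2$ when $\xi(p)\le n$, and $|\lambda|\le C(n/\xi(p))^\gamma$ when $\xi(p)>n$. Hence
\begin{equation}\label{scale}
c|\lambda|^{1/2}-1\le \frac{n}{\xi(p)}\le 1+C|\lambda|^{1/\gamma}.
\end{equation}
The same inequalities and Theorem \ref{th1}(i) give
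\[
\xi\bigl(\tfrac12+\Delta_n\bigr)\asymp n .
\]
This is a form of \eqref{read} that does not presuppose that the exponents exist. If $\xi(p)=|p-\frac12|^{-\nu+o(1)}$, it gives $\Delta_n=n^{-1/\nu+o(1)}$.

\section{Proof of Theorem \ref{th1}}

Let $G_{n,p}$ be the spanning subgraph of the torus formed by the edges of weight at most $p$, and let $\kappa$ count components. A minimum spanning tree has exactly $\kappa(G_{n,p})-1$ edges of weight greater than $p$. This gives the familiar identity (cf.\ \cite{AB,Ja})
\[
\E(L_n)=\int_0^1\E\kappa(G_{n,p})\,dp-1 .
\]
Define the \emph{excess number of components} by
\[
b_n(p)=\E\kappa(G_{n,p})-n^2\rho(p).
\]
Then
\begin{equation}\label{int}
\begin{split}
\Delta_n&=\int_0^1\bigl(b_n(p)-\ind{p>\tfrac12}\bigr)\,dp\\
&=w(n)\int_{|\lambda|\le1/(2w(n))}\Bigl(b_n\bigl(\tfrac12+\lambda w(n)\bigr)-\ind{\lambda>0}\Bigr)\,d\lambda .
\end{split}
\end{equation}

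A configuration on the torus lifts to a periodic configuration in the plane. The \emph{diameter} of a component on the torus means the diameter of any component above it. A component \emph{wraps} if this diameter is infinite. Equivalently, a component above it is invariant under a non-zero translation in $n\Z^2$. Let $h_n(p)$ be the probability that some component of $G_{n,p}$ wraps.

\begin{lemma}\label{main}
Parts (a) and (b) hold in both models, for all large $n$.
\begin{enumerate}[(a)]
\item We have $b_n(p)\ge h_n(p)$ for every $p$, and
\[
\int_0^1h_n(p)\,dp\ge\frac12+c\,w(n).
\]
\item For every $p$,
\[
\bigl|b_n(p)-\ind{p>\tfrac12}\bigr|\le Ce^{-cn/\xi(p)} .
\]
\item In the triangular model the limit
\[
b(\lambda)=\lim_{n\to\infty}b_n\bigl(\tfrac12+\lambda w(n)\bigr)
\]
exists for every $\lambda\in\R$.
\end{enumerate}
\end{lemma}

The theorem follows from the lemma. Part (a) and \eqref{int} give $\Delta_n\ge cw(n)$. By (b) and \eqref{scale}, the last integrand in \eqref{int} is at most $Ce^{-c\sqrt{|\lambda|}}$ in absolute value, so $\Delta_n\le Cw(n)$. In the triangular model (c) and dominated convergence give $\Delta_n/w(n)\to c_*$, and $c_*>0$ by the lower bound.

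\begin{remark}
This scheme is taken from \cite{CFIJS}. There the step function is subtracted from the expected number of complex components, the difference is rescaled to the critical window, and one passes to the limit under an integrable bound. On the torus $b_n$ plays the role of the number of complex components, since small components cancel exactly against $n^2\rho$.
\end{remark}

\begin{remark}
On the complete graph, exact enumeration gives a formula for the coefficient. We have no such formula, and the integrand in \eqref{int} need not have constant sign, so (b) and (c) alone would allow $c_*=0$. Duality determines the odd part $b_n(p)-b_n(1-p)$, see Mertens and Ziff \cite{MZ}, but the integral depends only on the even part. Part (a) is what excludes cancellation.
\end{remark}

\noindent{\bf Proof of Lemma \ref{main}.}

\medskip
\noindent{\bf Case (a):} The lower bound.

We compare independent and periodic configurations on a large cover of the torus. The tool is a case of Lorentz's inequality for supermodular functions \cite{Lo}. Ruozzi \cite{Ru} used supermodularity in a related way to compare partition functions of a graph and its covers.

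Suppose that $f$ is \emph{supermodular} on the subsets of $[m]=\{1,\dots,m\}$, that is, $f(A\cup A')+f(A\cap A')\ge f(A)+f(A')$. Then
\[
f(A)-f(\emptyset)=\sum_{i\in A}\bigl(f(A\cap[i])-f(A\cap[i-1])\bigr)
\le\sum_{i\in A}\bigl(f([i])-f([i-1])\bigr).
\]
So if the random set $A$ contains each element with probability $p$, then
\begin{equation}\label{lorentz}
\E f(A)\le pf([m])+(1-p)f(\emptyset).
\end{equation}

Let $R$ be a prime and consider the torus of side $Rn$. Call its edges (square model) or its sites (triangular model) \emph{elements}. For a set $A$ of open elements let $Z(A)$ be the cycle space of the resulting spanning subgraph. In both models
\[
Z(A\cap A')=Z(A)\cap Z(A'),\qquad Z(A\cup A')\supseteq Z(A)+Z(A').
\]
Therefore
\[
f(A)=\dim Z(A)=e(A)-R^2n^2+\kappa(A)
\]
is supermodular, where $e(A)$ and $\kappa(A)$ count the edges and components of the subgraph.

The projection to the torus of side $n$ divides the elements into fibres of size $R^2$. Start with independent elements and treat the fibres one at a time. Conditionally on the other fibres, replace the current one by a fibre that is entirely open with probability $p$ and entirely closed otherwise. By \eqref{lorentz}, this does not decrease $\E f$. It leaves $\E e$ unchanged; in the triangular model this is because the two ends of an edge lie in different fibres. At the end we have the lift $\widetilde G$ of $G_{n,p}$ to the large torus. Thus
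\[
\E\kappa(G_{Rn,p})\le\E\kappa(\widetilde G).
\]

The group $(\Z/R\Z)^2$ acts transitively on the components of $\widetilde G$ above a given component of $G_{n,p}$, so there are at most $R^2$ of them. If the given component wraps, with period $nv\ne0$, then the stabiliser contains $v$ modulo $R$. For large $R$ this element has order $R$, and there are then at most $R$ components above the given one. Writing $W$ for the number of wrapping components of $G_{n,p}$, we obtain
\[
R^{-2}\E\kappa(G_{Rn,p})\le\E\kappa(G_{n,p})-\E W+R^{-1}\E W .
\]
Let $R\to\infty$. The left side tends to $n^2\rho(p)$. Indeed, $\kappa$ is the sum over vertices of the reciprocal component size, and each summand is determined to within $1/k$ by the configuration within distance $k$ of the vertex. Hence
\begin{equation}\label{wrap}
b_n(p)\ge\E W\ge h_n(p).
\end{equation}

For the second assertion, note that in every configuration some open or some closed cluster wraps. Otherwise all clusters of the periodic configuration would have uniformly bounded diameter. A large square would then have neither an open horizontal crossing nor a closed vertical crossing, which is impossible. By self-duality, a closed cluster wraps with probability $h_n(1-p)$. It follows that
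\begin{equation}\label{both}
h_n(p)+h_n(1-p)-1=\P_p(\text{an open and a closed cluster both wrap}).
\end{equation}

If $|p-\frac12|\le w(n)$, then $n\le C\xi(p)$ by \eqref{scale}. Open crossings of a bounded number of overlapping rectangles produce a wrapping open cluster in the horizontal band between heights $0$ and $n/4$. By (P1) and the Harris inequality, this has probability at least $c$. The same holds, independently, for a closed cluster between heights $n/2$ and $3n/4$. So the right side of \eqref{both} is at least $c$ on an interval of length $2w(n)$. Integrating \eqref{both} over $[0,1]$ proves (a).

\medskip
\noindent{\bf Case (b):} The integrable bound.

\begin{sublemma}\label{moment}
Fix $a\in(0,\frac14]$. Let $K$ be the number of components of $G_{n,p}$ of diameter at least $an$. Let $K'$ be the number of finite components of diameter at least $an$ that meet $[0,n)^2$, for independent percolation in the plane. Then $\E K^2+\E K'^2\le C(a)$ for all large $n$, uniformly in $p$.
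\end{sublemma}

\begin{proof}
Put $m=\lfloor an/5\rfloor$ and cover $[0,n]^2$ by $O(a^{-2})$ boxes $B(z,m)$. A component of diameter at least $an$ that meets $B(z,m)$ crosses the annulus between $B(z,m)$ and $\partial B(z,2m)$. This annulus embeds in the torus, so its configuration has the same law in the periodic and the independent settings. Let $N_z$ be the number of open clusters of the annulus that cross it. Each of $K,K'$ is at most $\sum_zN_z$ in its own setting.

If $N_z\ge j\ge2$, the annulus has $j$ disjoint open crossings, and also $j$ disjoint closed crossings that separate them. In particular it has $j$ disjoint minority crossings. The van den Berg--Kesten inequality and (P2) give
\[
\P(N_z\ge j)\le q(m,p)^j\le(1-c)^j .
\]
So $\E N_z^2\le C$, and the result follows.
\end{proof}

Take $a=1/4$, and call a component or cluster \emph{large} if its diameter is at least $n/4$. The periodic and the independent configurations have the same law within distance $n/4+2$ of a vertex. Components that are not large therefore contribute equally to $\E\kappa(G_{n,p})$ and to $n^2\rho(p)$. Thus
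\[
b_n(p)=\E K-n^2\,\E\frac{\ind{\cC_p\text{ is large}}}{|\cC_p|}.
\]
By translation invariance, the subtracted term lies between $0$ and $\E K'$. By Sublemma \ref{moment} and the Cauchy--Schwarz inequality, it is enough to show that
\begin{equation}\label{rare}
\P\bigl(K\ne\ind{p>\tfrac12}\bigr)+\P(K'\ne0)\le Ce^{-cn/\xi(p)} .
\end{equation}
We may assume that $n\ge\xi(p)$, since otherwise this is trivial.

The covering used in Sublemma \ref{moment}, together with (P2), shows that a large minority cluster meets $[0,n]^2$ with probability at most $Ce^{-cn/\xi(p)}$. This holds in both settings, and it proves \eqref{rare} for $p\le1/2$.

Let $p>1/2$, and suppose that the periodic configuration has no large closed cluster. Then some open cluster wraps, as we saw in Case (a). Every box is surrounded by an open circuit, so there is only one unbounded open cluster. There is no large bounded open cluster, because it would be surrounded by a large closed circuit. Hence $K=1$, which bounds the first term of \eqref{rare}.

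If $K'\ne0$, then a closed circuit of diameter at least $n/4$ surrounds a point of $[0,n)^2$. If this diameter lies in $[2^jn/4,\,2^{j+1}n/4)$, then the circuit crosses one of a bounded number of annuli as in (P2), with $m=\lfloor2^jn/20\rfloor$. Therefore
\[
\P(K'\ne0)\le C\sum_{j\ge0}e^{-c2^jn/\xi(p)}\le Ce^{-cn/\xi(p)} .
\]
This proves \eqref{rare}, and hence (b).

\medskip
\noindent{\bf Case (c):} The limit in the critical window.

We work in the triangular model with $p=\frac12+\lambda w(n)$ and $\lambda$ fixed. Constants may now depend on $\lambda$. By \eqref{scale}, $n\le C\xi(p)$.

Rescale the lattice by $1/n$ and represent each site by its hexagonal tile, including the boundary. A \emph{cluster} now means a component of the union of the tiles of the open sites, and an open path is a continuous path in this union. A \emph{quad} is a compact Jordan polygon with two disjoint marked boundary arcs. It is \emph{crossed} if an open path in it joins the two arcs. We use three more known results on independent percolation in the plane.
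\begin{enumerate}
\item[(P4)] For $1/n\le r\le r'\le1$, four alternating arms cross the annulus between $B(z,r)$ and $\partial B(z,r')$ with probability at most $C(r/r')^{6/5}$. This follows from the four-arm exponent $5/4$ \cite{SW} and the stability of arm probabilities below the correlation length \cite{Ke,No}.
\item[(P5)] As $n\to\infty$ the configuration converges in law in the quad-crossing space \cite{GPSnc}. The crossing indicators of any finite family of quads converge jointly, since crossing events are continuity sets of the limit \cite{SS}.
\item[(P6)] Suppose that finitely many line segments cut a domain $D$ into domains $D_1,\dots,D_k$. In the limit, the crossing event of a quad in $D$ belongs, up to a null set, to the $\sigma$-field generated by the crossing events of quads that each lie in one $D_i$. This is the factorisation theorem of Schramm and Smirnov \cite{SS}.
\end{enumerate}
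The results of \cite{SS} require the one-arm probabilities of both colours to tend to $0$, and the four-arm probability to be $o(r/r')$, as $r\to0$ with $r'$ fixed, uniformly in small mesh. Here these hypotheses follow from (P1) and (P4). The parametrisation of the window in \cite{GPSnc} agrees with ours up to a constant factor in $\lambda$ and a change of $o(w(n))$ in $p$. Such a change affects a given crossing with probability $o(1)$, by Russo's formula and the standard bound $O(1/w(n))$ on the expected number of pivotal sites.

Fix an integer $R\ge1$. After rescaling, $G_{Rn,p}$ lifts to a configuration with period lattice $R\Z^2$. We first transfer (P5) to this periodic configuration.

\begin{sublemma}\label{quads}
In the periodic configuration, the crossing indicators of any finite family of quads of diameter at most $1/10$ converge jointly in law.
\end{sublemma}

\begin{proof}
Cut the plane into open square cells of side $1/4$. Suppose first that each quad lies in a cell. By periodicity we may move all the quads into $(0,R)^2$. For large $n$, quads in different cells then depend on disjoint sets of sites of the torus. The claim follows from independence and (P5).

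A general quad $Q$ of the family lies in the interior $D$ of a $3\times3$ block of cells. For large $n$, the periodic and the independent configurations have the same law in $D$. Let $\varepsilon>0$. By (P6), there is a Boolean function of finitely many crossing indicators, each for a quad in one cell of $D$, which differs from the indicator of $Q$ with probability less than $\varepsilon$ in the limit. By (P5) the same is true for large $n$. These approximations converge jointly by the first paragraph. Since $\varepsilon$ is arbitrary, the original indicators converge jointly too.
\end{proof}

Next we show that small quads suffice to count macroscopic clusters. Let $\varphi$ be $0$ on $[0,\frac18]$, equal to $1$ on $[\frac14,\infty]$, and linear in between. Put
\[
X_{n,R}=\sum_{\cC}\varphi(\diam\cC),
\]
where the sum is over the clusters of the periodic configuration modulo $R\Z^2$.

\begin{sublemma}\label{count}
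For each fixed $R$, the sequence $\E X_{n,R}$ converges as $n\to\infty$.
\end{sublemma}

\begin{proof}
In this proof constants may also depend on $R$. Let $K$ be the number of clusters of diameter at least $1/10$, modulo $R\Z^2$. Then $X_{n,R}\le K$, and $\E K^2\le C$ by Sublemma \ref{moment}, applied to the torus of side $Rn$ with $a=1/(11R)$.

\smallskip
\emph{A good event.} Fix $\varepsilon\in(0,1/100)$. We shall choose $h$, $\eta$ and $\delta$, in this order, as reciprocals of integers with $\delta\ll\eta\ll h\ll\varepsilon$. A \emph{line} is a set $\{ih\}\times\R$, and a \emph{segment} is a set $\{ih\}\times[j\delta,(j+1)\delta]$, where $i,j\in\Z$. A \emph{strip} is the closed region between two lines at distance $h$ or $2h$. Let $\cG$ be the event that the following hold.
\begin{enumerate}[(G1)]
\item Every open path contained in a strip has diameter less than $\varepsilon$.
\item For $(r,r')=(2\eta,h)$ and for $(r,r')=(\delta,\eta)$, no point of a line is within distance $r$ of two different clusters of diameter at least $r'$.
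\end{enumerate}

A path violating (G1) passes vertically through at least $c\varepsilon/h$ consecutive squares of side $2h$ in a strip of width $2h$. By (P1), a closed horizontal crossing blocks each square with probability at least $c$, independently for alternate squares. So (G1) fails with probability at most $Ch^{-2}e^{-c\varepsilon/h}$.

For (G2), mark points along the lines at spacing at most $r$, using $O(1/(hr))$ points modulo $R\Z^2$. A violation gives four alternating arms from radius $2r$ to radius $r'/3$ about a marked point. This annulus embeds in the torus. By (P4), a violation has probability at most $C(hr)^{-1}(r/r')^{6/5}$ for large $n$, and this bound tends to $0$ with $r$. We can therefore choose $h$, then $\eta$, then $\delta$, so that
\begin{equation}\label{good}
\P(\cG^c)\le\varepsilon\qquad\text{for all large }n.
\end{equation}

\smallskip
\emph{Recovering the clusters.} Assume that $\cG$ holds. Call a segment \emph{active} if it lies on one side of a strip of width $h$ and is joined to the other side by an open path in that strip. By (G2), an active segment $I$ meets exactly one cluster of diameter at least $\eta$. Denote this cluster by $\cC(I)$; its diameter is at least $h$. Call two active segments \emph{linked} if their distance is at most $\eta$, or if they lie on the boundary of a strip and are joined by an open path in that strip. We claim that
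\begin{equation}\label{chain}
\cC(I)=\cC(J)\quad\Longleftrightarrow\quad I\text{ and }J\text{ are connected by a chain of links.}
\end{equation}

Suppose that $I$ and $J$ are linked. If their distance is at most $\eta$, then $\cC(I)$ and $\cC(J)$ both come within $2\eta$ of a point of $I$, and they coincide by (G2). Otherwise the path joining $I$ to $J$ has diameter greater than $\eta$, so its cluster is both $\cC(I)$ and $\cC(J)$.

Conversely, suppose that $\cC(I)=\cC(J)$. There is an open path $\Gamma$ that begins by crossing a strip of width $h$ from $I$, and ends by crossing a strip of width $h$ to $J$. Put $t_0=0$. Let $t_j$ be the first time after $t_{j-1}$ at which $\Gamma$ is on a line other than the line of $\Gamma(t_{j-1})$. This defines finitely many times $t_1<\dots<t_k$. Let $s_j$ be the last time before $t_j$ at which $\Gamma$ is on the line of $\Gamma(t_{j-1})$. Choose segments $I_j\ni\Gamma(s_j)$ and $J_j\ni\Gamma(t_j)$.

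During $[s_j,t_j]$ the path crosses a strip of width $h$, so $I_j$ and $J_j$ are active and linked. During $[s_j,t_{j+1}]$ it stays in the strip of width $2h$ centred on the line of $\Gamma(t_j)$, and it starts and ends on the boundary of this strip. So $I_j$ is linked to $J_{j+1}$. The part of $\Gamma$ before $t_1$ belongs to the initial crossing, so $I$ is linked to $J_1$. The part after $s_k$ belongs to the final crossing, so $I_k$ is linked to $J$. This proves \eqref{chain}.

Now let $\cC$ be a cluster of diameter at least $1/10$, and let $x\in\cC$. Follow an open path of diameter greater than $2\varepsilon$ from $x$. By (G1), it reaches a line and then a second line within distance $2\varepsilon$ of $x$. So $x$ is within $2\varepsilon$ of an active segment $I$ with $\cC(I)=\cC$. By \eqref{chain}, $\cC$ corresponds to exactly one class of segments under chains of links. The union of this class has diameter within $4\varepsilon$ of $\diam\cC$, or both diameters are infinite. A class that corresponds to a cluster of diameter less than $1/10$ has a union of diameter at most $1/10+2\delta<1/8$. The correspondence commutes with translation by $R\Z^2$.

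Let $Y_n$ be the sum, over the classes modulo $R\Z^2$, of $\varphi$ applied to the diameter of the union of the class. Since $\varphi$ is $8$-Lipschitz,
\begin{equation}\label{XY}
|X_{n,R}-Y_n|\le32\varepsilon K\qquad\text{on }\cG .
\end{equation}

\smallskip
\emph{Passing to the limit.} On $\cG$, two segments at distance greater than $\varepsilon$ are never joined within a strip. Let $I,J$ be disjoint segments on the boundary of a strip, at distance at most $\varepsilon$. Cut the strip off at heights $2\varepsilon$ above and below the midpoint of $I$, and mark the arcs $I$ and $J$. This gives a quad of diameter $4\varepsilon$. On $\cG$, it is crossed exactly when $I$ and $J$ are joined in the strip.

There are finitely many such quads modulo $R\Z^2$. On $\cG$ their crossing indicators determine the active segments and the links. So $Y_n$ is a function of these indicators, and the function does not depend on $n$. Use the same function to define $Y_n$ off $\cG$. By Sublemma \ref{quads}, $\E\min\{Y_n,M\}$ converges for each fixed $M>0$. By \eqref{good} and \eqref{XY}, for large $n$,
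\[
\bigl|\E X_{n,R}-\E\min\{Y_n,M\}\bigr|\le\frac{\E K^2}{M}+32\varepsilon\,\E K+M\varepsilon .
\]
With $M=\varepsilon^{-1/2}$ the right side is at most $C\sqrt\varepsilon$, where $C$ does not depend on $\varepsilon$. As $\varepsilon$ is arbitrary, $\E X_{n,R}$ converges.
\end{proof}

It remains to compare tori of different sizes at the same value of $p$. The difference $\kappa(G_{Rn,p})-X_{n,R}$ is a sum over the $R^2n^2$ sites. A closed site contributes $1$, and an open site in the cluster $\cC$ contributes $(1-\varphi(\diam\cC))/|\cC|$, where $|\cC|$ is the number of sites. Each contribution is determined by the configuration within rescaled distance $1/3$ of the site, so its mean does not depend on $R$. Therefore
\[
b_n(p)-R^{-2}b_{Rn}(p)=\E\kappa(G_{n,p})-R^{-2}\E\kappa(G_{Rn,p})=\E X_{n,1}-R^{-2}\E X_{n,R}.
\]
The right side converges by Sublemma \ref{count}. By (b), $|b_{Rn}(p)|\le C$ with $C$ independent of $R$. So the upper and lower limits of $b_n(\frac12+\lambda w(n))$ differ by at most $2C/R^2$. Letting $R\to\infty$ proves (c). Lemma \ref{main} and Theorem \ref{th1} follow. \qed

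\section{Final remarks}

\begin{remark}
The quantity $b_n(1/2)$ is the excess cluster number of Ziff, Finch and Adamchik \cite{ZFA}, who found numerically that it tends to a constant depending only on the shape of the torus. Lemma \ref{main}(c) shows that the limit exists in the triangular model. In both models \eqref{wrap}, \eqref{both} and Lemma \ref{main}(b) give $\frac12+c\le b_n(1/2)\le C$ for large $n$. We do not have a closed form for $b(\lambda)$ or for $c_*$.
\end{remark}

\begin{remark}
The proof of \eqref{wrap} does not use planarity. Consider the torus $(\Z/n\Z)^d$, $n\ge3$, with independent uniform edge weights. Let $\beta_d$ be the analogue of $\beta$, and let $\tau_n$ be the least $p$ at which a component wraps. Integrating \eqref{wrap} gives, in every dimension,
\[
\E(L_n)\ge\beta_dn^d-\E\tau_n ,
\]
with equality when $d=1$. To turn this into a lower bound of order $w(n)$ we used self-duality. The argument therefore does not settle \eqref{read} for $d\ge3$, or for Euclidean points in the plane.
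\end{remark}

\end{document}
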